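\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\title[Determinantal equations for ternary forms]
{Determinantal equations for the secant varieties of Veronese surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lsp}[1]{\langle {#1} \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
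\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\section{Introduction}

In this paper we determine, for every degree $d\geq 3$, which secant varieties of the Veronese surface $X=v_d(\Pj^2)$ are defined, as sets, by the minors of flattenings.

A {\it flattening} is any matrix $M(F)$ whose entries depend linearly on a ternary form $F$ of degree $d$. If $M$ has rank at most $e$ on $X$, then its minors of size $re+1$ vanish on the $r$-th secant variety $S^r$. Catalecticant matrices are the oldest examples. Landsberg and Ottaviani \cite{LO} attached a flattening to every vector bundle, and in this way gave a uniform description of the equations then known. Call $\Phi^r\supseteq S^r$ the locus defined by the minors of {\it all} flattenings. The basic problem on the method is to compare $\Phi^r$ with $S^r$.

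Buczy\'nska and Buczy\'nski \cite{BB} proved that catalecticant minors define $S^r$ when $r\leq d/2$, and most cases with $r\leq 6$ are settled in \cite{LO}. Chiantini and Ottaviani \cite{CO} found that for sextics the catalecticants, together with the flattening of the bundle $\mathrm{Sym}^2T$, define every secant variety. For larger $r$ one knows that $S^r$ is an irreducible component of $\Phi^r$ if $d=2k$ and $r\leq\binom{k+1}2$, by Iarrobino and Kanev \cite{IK}, and if $d=2k+1$ and $r\leq \binom{k+2}2$, by \cite{LO}. In the opposite direction, flattenings cannot separate a secant variety from the corresponding cactus variety (see \cite{Gal,Buc}, and also \cite{EGOW}). For a smooth surface the two varieties coincide, so this barrier gives no information in our case.

Our answer is Theorem \ref{main}. Assume that $S^r$ does not fill the ambient space. Then:
\begin{itemize}
\item {\it $S^r=\Phi^r$ if and only if $r\leq 2d-3$;}
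\item {\it $S^r$ is an irreducible component of $\Phi^r$ if and only if $r<\frac12\lceil \frac d2\rceil(\lfloor \frac d2\rfloor+3)$, or $(d,r)=(4,5),(6,9)$.}
\end{itemize}
Thus all the secant varieties are defined by flattenings exactly when $d\leq 7$. The obstruction at $r=2d-2$ comes from plane quartics. It persists in any number of variables, and it shows that flattenings do not define the cactus varieties either (Corollary \ref{cactus}).

We also compute the best lower bound $\rho(F)$ that flattenings can give for the border rank of a specific form $F$. Theorem \ref{formula} says that, whenever $\rho(F)<(d+3)^2/9$,
$$\rho(F)=\min\Big\{\ell(W)+\frac{c(d+3-c)}2\Big\},$$
where the minimum is taken over the ideals $I_W(-C)$ apolar to $F$, with $W$ a finite scheme and $C$ a curve of degree $0\leq c<(d+3)/2$. This describes $\Phi^r$ for $r$ up to about two thirds of the generic rank.

To prove these results we regard $F$ as a class in $\Ext^2(\Oc,\Oc(-d-3))$ and study the Bridgeland stability of the corresponding complex $\Ec_F$. This point of view on secant varieties is due to Arcara and Bertram \cite{AB1,AB2}. It was used for Veronese surfaces by Martinez \cite{Mar}, and for symmetric tensors by Bertram and Ullery \cite{BU}. What we add is the link with equations: the flattening of a bundle $E$ is invertible as soon as $E\otimes\Ec_F$ has no cohomology. The principle that semistability is detected by such orthogonal bundles goes back to Faltings \cite{Fal}, and we implement it, as in \cite{AK}, through the semi-invariants of a quiver. Hence a form on which all the minors vanish has an unstable complex, and an argument of Reider type extracts an apolar ideal from the destabilizing subobject. Orthogonal bundles for ideals of points appear in \cite{ABCH}.

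The second section collects the facts on stability that we need. In the third we compute $\rho(F)$, and in the last one we compare $\Phi^r$ with $S^r$. All our statements are set-theoretic. We do not know whether the same minors define $S^r$ as a scheme for $r\leq 2d-3$.

\section{Preliminaries}

\subsection{Notation}
We work over $\C$ and write $\Oc=\Oc_{\Pj^2}$. Unless otherwise stated $d\geq 3$. We put
$$D=d+3,\qquad \gamma(x)=\frac{x(D-x)}2,\qquad r^*=\gamma(\lceil d/2\rceil).$$
The function $\gamma$ is increasing for $x\leq D/2$, and $\gamma(4)=2d-2$. Both $r^*$ and $D^2/9$ are at most $(D^2-4)/8$.

The space of ternary forms of degree $d$ is $R_d=H^0(\Oc(d))^\vee$. Forms are non-zero, and we use the same symbol for a form and for its class in $\Pj(R_d)$. For a subscheme $Y\subset\Pj^2$, the linear span of $v_d(Y)$ is denoted by $\lsp Y$. So $F\in\lsp Y$ if and only if $F$ vanishes on $H^0(I_Y(d))$, and then we say that $I_Y$ is {\it apolar} to $F$.

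The ideal sheaf of any closed subscheme $Y\neq\Pj^2$ can be written uniquely as $I_Y=I_W(-C)$, where $C$ is a curve of degree $c\geq 0$ and $W$ is a finite scheme of length $\ell(W)\geq0$. We call $Y$ {\it admissible} if $c<D/2$, and in this case its {\it weight} is
$$w(Y)=\ell(W)+\gamma(c).$$

\subsection{Flattenings}
A flattening is a non-zero linear map $M:R_d\to\Hom(U,U')$, where $U,U'$ are finite dimensional vector spaces. Let $e(M)$ be the maximal rank of $M$ at the points of $X$. We define
$$\rho(F)=\sup_M\frac{\rk M(F)}{e(M)},\qquad \Phi^r=\{F\in\Pj(R_d):\rho(F)\leq r\}.$$
The function $\rho$ is subadditive, it equals $1$ on $X$, and its sublevel sets are closed. Hence $S^r\subseteq \Phi^r$.

For a vector bundle $E$ on $\Pj^2$, the product $H^0(E)\otimes H^0(E^\vee(d))\to H^0(\Oc(d))$ followed by $F$ gives the map of \cite{LO}
$$A^E_F:H^0(E)\to H^0(E^\vee(d))^\vee .$$
Its rank at the points of $X$ is at most $\rk E$.

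\subsection{Stability on the plane}
General references are \cite{ABCH} and \cite[Section 6]{MS}. For an object $A$ of $D^b(\Pj^2)$ write $\ch A=(\rk A,\deg A,\ch_2A)$. The {\it slopes} of a sheaf are the Mumford slopes of its Harder--Narasimhan factors, torsion having slope $+\infty$.

For a real number $\beta$, let $\Ac_\beta$ be the abelian category of complexes $A$ such that $\Hc^{-1}(A)$ has slopes $\leq\beta$, $\Hc^0(A)$ has slopes $>\beta$, and the other cohomology sheaves vanish. For $\alpha>0$ it is the heart of a Bridgeland stability condition $\sigma_{\beta,\alpha}$, in which phases are ordered by
$$\nu(A)=\frac{\ch_2A-\frac12(\alpha^2+\beta^2)\rk A}{\deg A-\beta\rk A}.$$
We write $\Ac=\Ac_{-D/2}$.

Fix $t\in[0,D^2/8)$, and let $a<b$ be the two solutions of $\gamma(x)=t$, so that $a\geq 0$ and $a+b=D$. Put
$$\theta_t=\ch_2+\frac D2\deg+\,t\rk,\qquad \psi(x)=t-\gamma(x)=\frac{(x-a)(x-b)}2.$$
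Then $\theta_t(\Oc(-i))=\psi(i)$, and $\theta_t(I_Y)=t-w(Y)$ for $Y$ admissible. On the semicircle in the $(\beta,\alpha)$-plane with endpoints $(-b,0)$ and $(-a,0)$ one has
$$\nu+\frac D2=\frac{\theta_t}{\deg-\beta\rk}.$$
So, at a point of the semicircle, the semistable objects with $\nu=-D/2$ are the $A\in\Ac_\beta$ such that $\theta_t(A)=0$ and $\theta_t\leq0$ on all subobjects. Call $\Pc_t$ the category that they form, together with $0$. We use the following standard properties.

\begin{itemize}
\item[a1)] $\Pc_t$ does not depend on $\beta\in(-b,-a)$. It is an abelian category of finite length, closed under extensions, and its simple objects are the stable ones. (The semicircle is a numerical wall, see \cite[Section 6]{MS} or \cite[Section 1]{LZ}.)
\item[a2)] If an object of rank $0$ belongs to $\Pc_t$, but to no $\Pc_{t'}$ with $t'>t$, then it has a subobject of positive rank in $\Pc_t$. (By the local finiteness of walls, for $t'$ close to $t$ the maximal destabilizing subobjects in $\Ac$ have finitely many classes. One of them satisfies $\theta_{t'}>0$ and $\theta_t=0$.)
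\item[a3)] The line bundles $\Oc(i)$ with $i>\beta$, and the shifts $\Oc(i)[1]$ with $i\leq \beta$, are $\sigma_{\beta,\alpha}$-stable for all $\alpha$ \cite[Section 6]{ABCH}.
\item[a4)] The functor $A\mapsto A^*=R\Hc om(A,\Oc(-D))[1]$ is an anti-equivalence of $\Pc_t$ \cite{Mar}.
\end{itemize}
Since $\theta_t(\Oc)=t$ and $\theta_t(\Oc(-D)[1])=-t$, property a3) gives
\begin{equation}\label{van}
\Hom(\Oc,A)=\Hom(A,\Oc(-D)[1])=0\qquad\text{for } A\in\Pc_t,\ t>0.
\end{equation}

\subsection{Quivers}
For an integer $k$, let $\Bc_k$ be the extension closure of the three objects $\Oc(1-k)$, $\Oc(-k)[1]$, $\Oc(-k-1)[2]$. By Beilinson's theorem it is the category of representations of a quiver with relations and without oriented cycles. The three objects are the simple representations, and their projective covers are
$$P_0=\Oc(1-k),\qquad P_1=T(-k),\qquad P_2=\Oc(2-k),$$
where $T$ is the tangent bundle. An object $N$ lies in $\Bc_k$ if and only if $\Ext^i(P_h,N)=0$ for all $h$ and all $i\neq0$. We need two more known facts.

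\begin{itemize}
\item[b1)] If $(\beta+k)^2+\alpha^2<1$, then $\Bc_k$ is the category of objects whose $\sigma_{\beta,\alpha}$-semistable factors have phases in a suitable interval $(\phi,\phi+1]$ \cite[Section 7]{ABCH}.
\item[b2)] Let $\theta$ be an additive function on $\Bc_k$ with rational values. Let $N\in \Bc_k$ satisfy $\theta(N)=0$, and $\theta\geq0$ on its subobjects. Then there are an integer $e>0$ and a map of projectives $f:P'\to P$ such that $\Hom(f,N)$ is bijective and $\chi(P',-)-\chi(P,-)=e\theta$.
\end{itemize}
Property b2) is King's criterion \cite{King}, combined with the theorem that the semi-invariants of a quiver are spanned by the determinants $\det\Hom(f,-)$ \cite{DW,SV}.

\begin{lemma}\label{quiver}
Let $0<t<(D^2-4)/8$ and $k=\lceil a\rceil$. Then $\psi(k-1)>0$, $\psi(k)\leq0$ and $\psi(k+1)<0$. Moreover $\Pc_t[1]$ consists of the objects $N\in\Bc_k$ such that $\theta_t(N)=0$ and $\theta_t\geq0$ on the subobjects of $N$.
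\end{lemma}
\begin{proof}
The bound on $t$ means $b-a>2$. So $k-1<a\leq k<k+1<b$, which gives the signs. Choose a point of the semicircle so close to $(-a,0)$ that b1) applies, and let $\phi_0\in(0,1)$ be the phase of $\Pc_t$. Both $\Oc(1-k)$ and $\Oc(-k-1)[1]$ lie in $\Ac_\beta$, and the second one has $\theta_t>0$. Hence $\phi_0+1$ lies between the phases of $\Oc(1-k)$ and $\Oc(-k-1)[2]$, so that it belongs to $(\phi,\phi+1]$. Thus $\Pc_t[1]$ is the category of semistable objects of $\Bc_k$ of phase $\phi_0+1$. Finally, a non-zero object of $\Bc_k$ has phase at most $\phi_0+1$ exactly when $\theta_t\geq0$ on it.
\end{proof}

\section{The complex of a ternary form}

By Serre duality $R_d=\Hom(\Oc,\Oc(-D)[2])$. So a form $F$ determines a triangle
$$\Oc(-D)[1]\to\Ec_F\to\Oc\stackrel F\longrightarrow\Oc(-D)[2].$$
The object $\Ec_F$ lies in $\Ac$, it has rank $0$, and $\theta_t(\Ec_F)=0$ for all $t$. It belongs to $\Pc_0$, being an extension of two simple objects of $\Pc_0$. Since $\theta_t$ is an affine function of $t$, the values $t$ such that $\Ec_F\in\Pc_t$ form an interval, which is closed in $[0,D^2/8)$.

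\begin{definition}
We put $\tau(F)=\sup\{t:\Ec_F\in\Pc_t\}$.
\end{definition}

Notice that $\tau(F)>0$. Otherwise, by a2), $\Ec_F$ would have a subobject of positive rank in $\Pc_0$. This subobject would map isomorphically to $\Oc$, forcing $F=0$.

\begin{lemma}\label{lift}
Let $Y\neq\Pj^2$ be a subscheme. Then $F\in\lsp Y$ if and only if the inclusion $I_Y\to\Oc$ lifts to $\Ec_F$. If this happens and $Y$ is admissible, then $I_Y$ is a subobject of $\Ec_F$ in $\Ac$, and $\tau(F)\leq w(Y)$.
\end{lemma}
\begin{proof}
The obstruction to the lifting is the image of $F$ in $\Ext^2(I_Y,\Oc(-D))=H^0(I_Y(d))^\vee$. If $Y$ is admissible, then $0\to I_Y\to\Oc\to\Oc_Y\to0$ is exact in $\Ac$, so any lifting is injective in $\Ac$. Then $\Ec_F\in\Pc_t$ implies $t-w(Y)\leq0$.
\end{proof}

The next result produces the flattenings. It is the only source of lower bounds in the paper, apart from the middle catalecticant.

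\begin{proposition}\label{bundles}
Let $t$ be rational, with $0<t\leq\tau(F)$ and $t<(D^2-4)/8$, and put $k=\lceil a\rceil$. Then for some $e>0$ there is a vector bundle $E$ of rank $e$, with a resolution
\begin{equation}\label{res}
0\to\Oc(k-2)^{-e\psi(k+1)}\to\Oc(k-1)^{e\psi(k-1)}\oplus\Omega^1(k)^{-e\psi(k)}\to E\to0,
\end{equation}
such that $A^E_F$ is an isomorphism between spaces of dimension $te$. In particular
$$\rho(F)\geq\min\{\tau(F),(D^2-4)/8\}.$$
\end{proposition}
\begin{proof}
By Lemma \ref{quiver} we can apply b2) to $N=\Ec_F[1]$ and $\theta=\theta_t$. The bijectivity of $\Hom(f,N)$ is an open condition on $f$, and a general $f$ splits off an isomorphism between the common summands of $P'$ and $P$. So we may assume that there are no common summands. Evaluating $\theta_t$ on the three simple objects, we find
$$P'=P_0^{e\psi(k-1)}\oplus P_1^{-e\psi(k)},\qquad P=P_2^{-e\psi(k+1)}.$$
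The difference of the ranks is $e(\psi(k-1)-2\psi(k)+\psi(k+1))=e$. After replacing $f$ with $f\oplus f$ we have $e\geq2$, and again we may take $f$ general. The bundle $\Hc om(P',P)$ is globally generated, so $f$ drops rank in codimension $e+1>2$. Hence $f$ is surjective, and $E=(\ker f)^\vee$ has the resolution \eqref{res}.

By construction $E\otimes\Ec_F$ has no cohomology. This means that the product with $F$ gives isomorphisms $H^i(E)\to H^{i+2}(E(-D))$ for all $i$. For $i=0$ the map is $A_F^E$, by Serre duality. For $i=1,2$ we get $H^i(E)=0$. Therefore $h^0(E)=\chi(\ker f,\Oc)=e\theta_t(\Oc)=te$.
\end{proof}

\begin{example}
For $d=6$ and $t=9$ we have $a=3$, $b=6$, and \eqref{res} becomes
$$0\to\Oc(1)^e\to\Oc(2)^{2e}\to E\to0.$$
The bundle $\mathrm{Sym}^2T$ has a resolution of this type with $e=3$, and its flattening is the $27\times27$ matrix used in \cite{CO}.
\end{example}

Now we describe how $\Ec_F$ becomes unstable.

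\begin{proposition}\label{wall}
If $\tau(F)<D^2/9$, then there is an admissible subscheme $Y$ such that $F\in\lsp Y$, $w(Y)=\tau(F)$ and $H^1(I_Y(d))=0$.
\end{proposition}
\begin{proof}
Put $t=\tau(F)$ and $\theta=\theta_t$. Then $0<a<D/3$ and $b>2D/3$. By a2) there is an exact sequence $0\to A\to\Ec_F\to B\to0$ in $\Pc_t$ with $m=\rk A>0$. By a1) the slopes of $\Hc^0(A)$ are $\geq-a$, while $N=\Hc^{-1}(B)$ is torsion free with slopes $\leq-b$. Consider the sequence
$$0\to\Hc^{-1}(A)\to\Oc(-D)\to N\to\Hc^0(A)\to\Oc\to\Hc^0(B)\to0.$$
If $\Oc(-D)\to N$ were zero, the non-zero map $\Ec_F\to B$ would factor through $\Oc$, against \eqref{van}. So $\Oc(-D)\to N$ is injective, and $A$ is a sheaf. The map $A\to\Oc$ is not zero either, again by \eqref{van}. Let $I=I_W(-C)$ be its image, with $\deg C=c$, and let $K$ be its kernel. We have
$$0\to K\to A\to I\to0,\qquad 0\to\Oc(-D)\to N\to K\to0.$$
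As $I$ is a quotient of $A$, we get $c\leq a$. Put $x=-\deg K$. Both $A$ and $N$ have rank $m$, and the bounds on their slopes give
\begin{equation}\label{x}
mb-D\leq x\leq ma-c.
\end{equation}
Since $b-a>D/3$, it follows that $m\leq2$.
\smallskip

Assume $m=2$. Then $b-a\leq x\leq2a$, so that $D/3<x<2D/3$. By Bogomolov's inequality, a torsion free sheaf of rank $2$ with slopes $-y_1,-y_2$ (equal if it is semistable) satisfies $\theta\leq\psi(y_1)+\psi(y_2)$.

For $N$ we have $y_i\geq b$ and $y_1+y_2=D+x$. The convexity of $\psi$ gives $\theta(N)\leq\psi(b)+\psi(x+a)=\psi(x+a)$. Since $\theta(A)=0$ and $\theta(\Oc(-D))=t$, we obtain
$$\theta(I)=-\theta(K)=t-\theta(N)\geq\gamma(x+a).$$

On the other hand, $A\to\Oc$ extends to the vector bundle $G=A^{\vee\vee}$, whose slopes are $\geq -a$. The image of $G\to\Oc$ contains $I$ with finite colength. The kernel is a line bundle $\Oc(-x')$, and $x'\geq x$ because $\deg G\leq\deg A$. For $G$ we have $y_i\leq a$ and $y_1+y_2=x'+c$. Since $\psi$ is convex, and decreasing on $(-\infty,a]$, we get $\theta(G)\leq\psi(x'+c-a)\leq\psi(x'-a)$. Using convexity once more,
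$$\theta(I)\leq\psi(x'-a)-\psi(x')\leq\psi(x-a)-\psi(x)=\gamma(x)-\gamma(x-a).$$
Now $\gamma(x+a)+\gamma(x-a)=2\gamma(x)-a^2$, so the two estimates yield $\gamma(x)\leq a^2<D^2/9$. This is impossible for $D/3<x<2D/3$.
\smallskip

Hence $m=1$, and $K$ is a torsion sheaf. Put $c'=\deg K$, so that $0\leq c'\leq a$ by \eqref{x}. Then $N^{\vee\vee}=\Oc(c'-D)$, and the inclusion $\Oc(-D)\to N^{\vee\vee}$ is given by a form $g$ of degree $c'$ which annihilates $K$. Therefore the multiplication $g:A(-c')\to A$ factors through $I(-c')$. In other words, if $Y$ is the scheme with ideal $gI$, the inclusion $I_Y\to\Oc$ lifts to $A$, and hence to $\Ec_F$. So $F\in\lsp Y$.

We have $\theta(K)\leq\psi(D-c')-t=-\gamma(c')$. From $\theta(I)+\theta(K)=0$ we deduce
$$\ell(W)+\gamma(c+c')\leq\ell(W)+\gamma(c)+\gamma(c')\leq t.$$
Since $c+c'\leq2a<b$ and $\gamma>t$ on $(a,b)$, this forces $c+c'\leq a$. Thus $Y$ is admissible and $w(Y)\leq t$. By Lemma \ref{lift}, $w(Y)=t$ and $I_Y$ is a subobject of $\Ec_F$ with $\theta=0$, so $I_Y\in\Pc_t$. Finally $H^1(I_Y(d))^\vee=\Hom(I_Y,\Oc(-D)[1])=0$ by \eqref{van}.
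\end{proof}

It remains to bound $\rho$ from above on the span of $Y$.

\begin{definition}
For $0\leq c<D/2$ and $s\geq0$, let $\Sigma_{c,s}$ be the closure of the union of the spans $\lsp{C\cup W}$, where $C$ is a smooth curve of degree $c$ (empty if $c=0$) and $W$ is a set of $s$ points. In particular $\Sigma_{0,s}=S^s$.
\end{definition}

\begin{lemma}\label{curves}
\begin{enumerate}
\item If $Y$ is admissible, $I_Y=I_W(-C)$ with $\deg C=c$, and $H^1(I_Y(d))=0$, then $\lsp Y\subseteq\Sigma_{c,\ell(W)}$.
\item Every $F\in\Sigma_{c,s}$ satisfies $\rho(F)\leq s+\gamma(c)$.
\item If $c\leq3$, then $\Sigma_{c,s}\subseteq S^r$ for every integer $r\geq s+\gamma(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The product of $|\Oc(c)|$ with the Hilbert scheme of $\ell(W)$ points is irreducible. Near $(C,W)$ the subspaces $H^0(I_{W'}(-C')(d))$ of $H^0(\Oc(d))$ form a vector bundle, by the vanishing of $H^1$. So $\lsp Y$ is a limit of spans $\lsp{C'\cup W'}$ with $(C',W')$ general.

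(2) By subadditivity and semicontinuity, it is enough to take $s=0$ and $F\in\lsp C$, with $C$ smooth of genus $g$. Then $F$ is a linear form on $H^0(\Oc_C(d))$. A flattening $M$ defines a map $U\otimes\Oc_C\to U'\otimes\Oc_C(d)$. Its image $E$ is a bundle on $C$ of rank at most $e(M)$, and $M(F)$ factors through the pairing
$$H^0(E)\otimes H^0(E^\vee(d))\to H^0(\Oc_C(d))\stackrel F\longrightarrow\C.$$
Put $\mu=cd/2$, and let $E'\subset E$ be the part of the Harder--Narasimhan filtration on $C$ with slopes $>\mu$. The subspaces $H^0(E')$ and $H^0((E/E')^\vee(d))$ are orthogonal, so
$$\rk M(F)\leq h^0(E/E')+h^0(E'^\vee(d)).$$
All the slopes of $E/E'$ and of $E'^\vee(d)$ are at most $\mu$, and $\mu\geq2g-1$ because $c<D/2$. A semistable bundle of rank $n$ and slope at most $\mu$ has at most $n(\mu+1-g)$ sections. This follows from Riemann--Roch if the slope exceeds $2g-2$, and otherwise from Clifford's theorem \cite[Theorem 2.1]{BGN}, which gives at most $ng$ sections. Since $\mu+1-g=\gamma(c)$, we get $\rk M(F)\leq e(M)\gamma(c)$.

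(3) For $c=1,2,3$ we have $h^0(\Oc_C(d))=d+1,\,2d+1,\,3d$, which is at most $2\gamma(c)$. Secant varieties of irreducible curves have the expected dimension, so the $\lceil\gamma(c)\rceil$-th secant variety of $v_d(C)$ fills $\lsp C$.
\end{proof}

\begin{theorem}\label{formula}
If one of the numbers $\rho(F)$, $\tau(F)$ is smaller than $D^2/9$, then
$$\rho(F)=\tau(F)=\min\{w(Y): Y\text{ admissible},\ F\in\lsp Y\}.$$
For $r<D^2/9$, the locus $\Phi^r$ is the union of the varieties $\Sigma_{c,s}$ with $s+\gamma(c)\leq r$.
\end{theorem}
\begin{proof}
Since $D^2/9\leq(D^2-4)/8$, Proposition \ref{bundles} shows that in both cases $\tau(F)<D^2/9$ and $\tau(F)\leq\rho(F)$. By Proposition \ref{wall} and Lemma \ref{curves}(1), $F$ lies in some $\Sigma_{c,s}$ with $s+\gamma(c)=\tau(F)$. Lemma \ref{curves}(2) gives $\rho(F)\leq\tau(F)$, and also the description of $\Phi^r$. The minimum equals $\tau(F)$ by Lemma \ref{lift} and Proposition \ref{wall}.
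\end{proof}

\section{Equations for the secant varieties}

We begin with the two extreme ranges of $r$.

\begin{lemma}\label{top}
Let $r\geq r^*$ be an integer. If $d$ is even and $r=r^*$, then $\Phi^r=\Sigma_{d/2,0}$ is the irreducible hypersurface defined by the determinant of the middle catalecticant. In the other cases $\Phi^r=\Pj(R_d)$.
\end{lemma}
\begin{proof}
Put $c=\lceil d/2\rceil$. By Lemma \ref{curves}, the irreducible variety $\Sigma_{c,0}$ consists of the forms $F$ such that the catalecticant $A_F^{\Oc(c)}$ has a kernel, and $\rho\leq r^*$ on it. For odd $d$ every form has this property. For even $d$ the catalecticant is a square matrix of size $r^*+1$, invertible for general $F$, and the first claim follows. The join $\Sigma_{c,1}$ of this hypersurface with the non-degenerate variety $X$ is the whole space, and $\rho\leq r^*+1$ on it.
\end{proof}

\begin{proposition}\label{set}
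If $r\leq2d-3$, then $S^r=\Phi^r$.
\end{proposition}
\begin{proof}
We have $D^2/9-(2d-3)=(d-6)^2/9$, so $r<D^2/9$ unless $(d,r)=(6,9)$. By Theorem \ref{formula}, or by Lemma \ref{top} in the exceptional case, $\Phi^r$ is a union of varieties $\Sigma_{c,s}$ with $s+\gamma(c)\leq r$. If $4\leq c<D/2$, then $\gamma(c)\geq2d-2>r$. Hence $c\leq3$, and Lemma \ref{curves}(3) applies.
\end{proof}

\begin{remark}
One family of bundles is enough. Let $r\leq2d-3$, $(d,r)\neq(6,9)$, and put $t=\min\{r+\frac12,D^2/9\}$. Weights are half-integers, so every $F\notin S^r$ has $\tau(F)\geq t$. Thus $F\notin S^r$ if and only if $A^E_F$ has rank at least $te$ for some bundle $E$ as in \eqref{res}.
\end{remark}

In the intermediate range we compute the simple factors of $\Ec_F$ for suitable forms $F$. Put
$$j=\lfloor d/2\rfloor+1,\qquad t_1=\gamma(j),$$
so that $j<D/2$ and $t_1\geq r^*$. The next two lemmas hold for all $d\geq1$.

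\begin{lemma}\label{betti}
Let $G$ be a sheaf with a resolution
$$0\to\bigoplus\Oc(-q_i)\to\bigoplus\Oc(-p_i)\to G\to0,\qquad p_i\leq j,\quad q_i\leq D-j.$$
Then $G\in\Ac$, and every subobject $A$ of $G$ in $\Ac$ satisfies $\theta_{t_1}(A)\leq\theta_{t_1}(G)$.
\end{lemma}
\begin{proof}
The slopes of $G$ are $\geq-j>-D/2$, so $G\in\Ac$. We use the stability condition with $\beta=-D/2$ on the semicircle of $t_1$. If $\theta_{t_1}(G/A)<0$, then $G$ has a semistable quotient $B$ with $\theta_{t_1}(B)<0$.

For $p\leq j$ the stable object $\Oc(-p)$ has $\theta_{t_1}\geq0$, so $\Hom(\Oc(-p),B)=0$. For the same reason $\Hom(\Oc(-q)[1],B)=0$ when $D/2\leq q\leq D-j$. The last group vanishes also for $q<D/2$, because then $\Oc(-q)\in\Ac$. The resolution now gives $\Hom(G,B)=0$, a contradiction.
\end{proof}

The following statement also follows from the known description of the walls of the Hilbert scheme of points (see \cite{LZ}). We include a direct proof.

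\begin{lemma}\label{ideals}
Let $W$ be a general set of $s\geq0$ points, let $0\leq c<d/2$, and assume that $r=s+\gamma(c)<r^*$. Then $I_W(-c)$ is a simple object of $\Pc_r$.
\end{lemma}
\begin{proof}
Tensoring with $\Oc(c)$ replaces $d$ with $d-2c$, and lowers both $r$ and $r^*$ by $\gamma(c)$. So we may assume $c=0$ and, by a3), $r=s>0$.

First we check that Lemma \ref{betti} applies to $I_W$. If $d=2k$, then $r<\binom{k+2}2$, and $I_W$ is $(k+1)$-regular, which is enough. If $d=2k+1$, then $2r<(k+1)(k+3)$, and $I_W$ is $(k+2)$-regular. The multiplication $H^0(I_W(k+1))\otimes H^0(\Oc(1))\to H^0(I_W(k+2))$ has maximal rank for general points of the plane \cite{GM}, and the bound on $r$ makes it surjective. So there are no generators of degree $k+2$.

Let $A$ be a proper non-zero subobject of $I_W$ in $\Ac$. It is a torsion free sheaf, of some rank $m\geq1$, and we must show that $\theta_r(A)<0$. By Lemma \ref{betti},
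$$\theta_r(A)=\theta_{t_1}(A)-m(t_1-r)\leq(1-m)(t_1-r),$$
which settles the case $m\geq2$.

If $m=1$, then $A=I_{W'}(-C')$ is a subsheaf of $I_W$, with $c'=\deg C'<D/2$. If $c'=0$, then $\ell(W')>r$ and we are done. Otherwise $W'$ contains $W\setminus C'$, so $\theta_r(A)\leq\ell(W\cap C')-\gamma(c')$. For $c'<d/2$, the generality of $W$ gives $\ell(W\cap C')\leq c'(c'+3)/2<\gamma(c')$. For $c'\geq d/2$ we have $\gamma(c')\geq r^*>r$.
\end{proof}

\begin{remark}\label{points}
Let $W$ be a finite reduced set. A map $\eta:\Oc_W\to\Oc(c-D)[2]$ has one scalar component for each point of $W$. If no component vanishes, then $\mathrm{Cone}(\eta)[-1]\cong I_W(-c)^*$. Indeed, dualizing the triangle $I_W(-c)\to\Oc(-c)\to\Oc_W$ gives one such map, and any two of them differ by an automorphism of $\Oc_W$.

In particular, let $F=L_1^d+\dots+L_r^d$ and $Z=\{L_1,\dots,L_r\}$. Then $F$ factors as $\Oc\to\Oc_Z\to\Oc(-D)[2]$, and the octahedral axiom gives a triangle
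$$I_Z\to\Ec_F\to I_Z^*.$$
If $Z$ is general and $r<r^*$, it follows from Lemma \ref{ideals} and a4) that $\Ec_F\in\Pc_r$, with simple factors $I_Z$ and $I_Z^*$ of ranks $1$ and $-1$.
\end{remark}

\begin{remark}\label{families}
Let $0<r<r^*$ and $\Uc=\{F\in R_d:\Ec_F\in\Pc_r\}$. Membership in $\Bc_k$ and King's semistability are open conditions. So, by Lemma \ref{quiver}, $\Uc$ is open and the objects $\Ec_F[1]$ form a family of representations over it. The subobjects of $\Ec_F$ in $\Pc_r$ correspond to the subrepresentations with $\theta_r=0$. They have finitely many classes, and those of a given class are parametrized by a relative quiver Grassmannian, which is projective over $\Uc$.
\end{remark}

\begin{proposition}\label{component}
If $0<r<r^*$, then $S^r$ is an irreducible component of $\Phi^r$.
\end{proposition}
\begin{proof}
Take a general $F\in S^r$. By Remark \ref{points} we have $F\in\Uc$, and $I_Z$ is the only subobject of $\Ec_F$ of positive rank in $\Pc_r$. In a family of complexes, being a torsion free sheaf is an open condition. By the properness in Remark \ref{families}, there is a neighborhood $\Uc'\subset\Uc$ of $F$ over which every subobject of positive rank is a torsion free sheaf with the class of $I_Z$. Such a sheaf is the ideal of a scheme of length $r$.

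Let $F'\in\Uc'\cap\Phi^r$. Proposition \ref{bundles} gives $\tau(F')\leq r$, so $\tau(F')=r$. By a2), $\Ec_{F'}$ has a subobject $I_{Z'}\in\Pc_r$, with $\ell(Z')=r$. By \eqref{van} we have $H^1(I_{Z'}(d))=0$, and the induced map $I_{Z'}\to\Oc$ is not zero, hence it is a multiple of the inclusion. Lemmas \ref{lift} and \ref{curves}(1) show that $F'\in S^r$. Thus $\Phi^r$ and $S^r$ coincide near $F$.
\end{proof}

\begin{proposition}\label{quartic}
If $2d-2\leq r<r^*$, then $\Sigma_{4,r-2d+2}$ is contained in $\Phi^r$ but not in $S^r$.
\end{proposition}
\begin{proof}
The hypothesis forces $d\geq9$. The first claim is Lemma \ref{curves}(2). For the second one we construct a form from a stable bundle on a quartic.

Put $\epsilon=D-2j\in\{1,2\}$. The cokernel of a general map $\Oc(j-D)^{4/\epsilon}\to\Oc(-j)^{4/\epsilon}$ is a line bundle $Q$ on a smooth quartic $C$. The cokernel of the transposed map is $Q^{-1}(4-D)$. Since $C$ has genus $3$, a general deformation $V$ of $Q\oplus Q^{-1}(4-D)$, among the bundles on $C$ with determinant $\Oc_C(4-D)$, is stable. By semicontinuity $V$ is $(D-j-1)$-regular and, when $\epsilon=2$, the map $H^0(V(j))\otimes H^0(\Oc(1))\to H^0(V(j+1))$ is still surjective. So the minimal resolution of $V$ on $\Pj^2$, which has length one, is as in Lemma \ref{betti}.

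We claim that $V$ is a simple object of $\Pc_r$. It has rank $0$ on $\Pj^2$, and $\theta_t(V)=0$ for all $t$. Any subobject $A$ in $\Ac$ is a sheaf. If $\rk A>0$, then $\theta_r(A)<\theta_{t_1}(A)\leq0$. If $\rk A=0$, then $A$ is a subsheaf of $V$ and $\theta_r(A)=\chi(A)+\frac d2\deg A$, where $\deg A$ is four times the rank of $A$ on $C$. By the stability of $V$ this is negative, unless $A=0$ or $A=V$. The claim is proved.

The dual of $V$ on $C$ is stable of slope $2(D-4)>5$, hence globally generated. A general section gives an extension
$$0\to\Oc_C(4-D)\to V\to\Oc_C\to0.$$
Let $\xi:\Oc_C\to\Oc_C(4-D)[1]$ be its class. Let $\partial:\Oc_C(4-D)[1]\to\Oc(-D)[2]$ be the connecting map defined by the equation of $C$, so that the cone of $\partial$ is $\Oc(4-D)[2]$. Choose a general set $W$ of $r-2d+2$ points, and a map $\eta:\Oc_W\to\Oc(-D)[2]$ with no zero component. Define $F\in\lsp{C\cup W}$ as the composition
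$$\Oc\longrightarrow\Oc_C\oplus\Oc_W\xrightarrow{\ \xi\oplus1\ }\Oc_C(4-D)[1]\oplus\Oc_W\xrightarrow{\ (\partial,\eta)\ }\Oc(-D)[2].$$
The cones of the first two maps, shifted by $-1$, are $I_W(-4)$ and $V$. The third map has the same cone as the induced map $\Oc_W\to\Oc(4-D)[2]$, which has no zero component because $W\cap C=\emptyset$. So its shifted cone is $I_W(-4)^*$, by Remark \ref{points}.

By the octahedral axiom, $\Ec_F$ is an iterated extension of these three objects. They are simple in $\Pc_r$, by Lemma \ref{ideals}, the claim and a4). Hence $F\in\Uc$. The pairs (rank, degree) of the three factors are
$$(1,-4),\qquad(0,8),\qquad(-1,D-4).$$
Therefore a subobject of $\Ec_F$ of rank $1$ in $\Pc_r$ has degree $\pm4$.

On the other hand, the complex of a general point of $S^r$ has a subobject of class $(1,0,-r)$, by Remark \ref{points}. By Remark \ref{families} the same is true at every point of $S^r\cap\Uc$. Thus $F\notin S^r$.
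\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
Let $d\geq3$, $r\geq 1$, and assume that $S^r\neq\Pj(R_d)$.
\begin{enumerate}
\item $S^r=\Phi^r$ if and only if $r\leq2d-3$.
\item $S^r$ is an irreducible component of $\Phi^r$ if and only if $r<\frac12\lceil\frac d2\rceil(\lfloor\frac d2\rfloor+3)$, or $(d,r)=(4,5),(6,9)$.
\end{enumerate}
In the affirmative cases, the conclusion already holds for the locus defined by finitely many conditions $\rk A^E_F\leq r\rk E$, with $E$ a vector bundle.
\end{theorem}
\begin{proof}
The bound in (2) is $r^*$. For $r<r^*$ both statements follow from Propositions \ref{set}, \ref{component} and \ref{quartic}.

Let $r\geq r^*$, and suppose that $S^r$ is a component of $\Phi^r$. By Lemma \ref{top}, $d=2k$ is even, $r=k(k+3)/2$, and $S^r$ is a hypersurface. Then $3r\geq\binom{d+2}2-1=k(2k+3)$, that is $k\leq3$. So $(d,r)=(4,5)$ or $(6,9)$, and in both cases $r=2d-3$. Conversely, $S^r=\Phi^r$ whenever $r\leq 2d-3$, by Proposition \ref{set}.

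The only lower bounds for $\rho$ that we used come from Proposition \ref{bundles} and from the catalecticant, hence from vector bundles. Finitely many of them suffice, by noetherianity.
\end{proof}

Recall that the $r$-th cactus variety is the closure of the union of the spans of the finite subschemes of length at most $r$.

\begin{corollary}\label{cactus}
Let $n\geq2$, $d\geq8$ and $2d-2\leq r<\frac13\binom{d+2}2$. Then the minors of flattenings define neither the $r$-th secant variety nor the $r$-th cactus variety of $v_d(\Pj^n)$.
\end{corollary}
\begin{proof}
Fix a plane in $\Pj^n$, and take a ternary form $F\in\Phi^r\setminus S^r$. A flattening for $\Pj^n$ restricts to the plane without increasing $e(M)$, so $F$ satisfies all the rank conditions. A linear projection onto the plane induces a linear map on forms which fixes $F$. The schemes that miss the center of projection give a dense subset of the cactus variety. Their images have length at most $r$, and finite schemes in the plane are smoothable. So the cone over the cactus variety is mapped into the cone over $S^r$, and it cannot contain $F$.
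\end{proof}

\medskip
{\bf Table of the first cases}

For each degree, the table gives the largest $r$ with the indicated property.
$$\begin{array}{l|c|c|c|c|c|c|c}
d&6&7&8&9&10&11&12\\
\hline
S^r=\Phi^r\neq\Pj(R_d)&9&11&13&15&17&19&21\\
S^r\text{ is a component of }\Phi^r\neq\Pj(R_d)&9&11&13&17&19&23&26\\
\Phi^r\neq\Pj(R_d)&9&11&14&17&20&23&27\\
S^r\neq\Pj(R_d)&9&11&14&18&21&25&30
\end{array}$$
The first secant variety that flattenings do not define is $S^{14}(v_8(\Pj^2))$. It has codimension $3$, while all flattenings together give only the catalecticant hypersurface. Its remaining equations require a different construction, for instance one which is not linear in $F$, like those of \cite{DM}.

\begin{thebibliography}{99}

\bibitem{AK}
L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

\bibitem{AB1}
D.~Arcara and A.~Bertram, \emph{Reider's theorem and Thaddeus pairs revisited}, Grassmannians, moduli spaces and vector bundles, Clay Math. Proc., vol.~14, Amer. Math. Soc., 2011, pp.~51--68.

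\bibitem{AB2}
D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013), 1--38.

\bibitem{ABCH}
D.~Arcara, A.~Bertram, I.~Coskun, and J.~Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\Pj^2$ and Bridgeland stability}, Adv. Math. \textbf{235} (2013), 580--626.

\bibitem{BU}
A.~Bertram and B.~Ullery, \emph{Secants, socles and stability}, arXiv:2505.14445, 2025.

\bibitem{BGN}
L.~Brambila-Paz, I.~Grzegorczyk, and P.~E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. \textbf{6} (1997), 645--669.

\bibitem{BB}
W.~Buczy\'nska and J.~Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014), 63--90.

\bibitem{Buc}
J.~Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309, 2026.

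\bibitem{CO}
L.~Chiantini and G.~Ottaviani, \emph{A footnote to a footnote to a paper of B. Segre}, arXiv preprint, 2021.

\bibitem{DW}
H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{DM}
M.~Dole\v{z}\'alek and M.~Micha{\l}ek, \emph{Nonlinear methods for tensors: determinantal equations for secant varieties beyond cactus}, arXiv:2602.12762, 2026.

\bibitem{EGOW}
K.~Efremenko, A.~Garg, R.~Oliveira, and A.~Wigderson, \emph{Barriers for rank methods in arithmetic complexity}, 9th Innovations in Theoretical Computer Science, LIPIcs, vol.~94, 2018.

\bibitem{Fal}
G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{Gal}
M.~Ga{\l}\k{a}zka, \emph{Vector bundles give equations of cactus varieties}, Linear Algebra Appl. \textbf{521} (2017), 254--262.

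\bibitem{GM}
A.~V. Geramita and P.~Maroscia, \emph{The ideal of forms vanishing at a finite set of points in $\Pj^n$}, J. Algebra \textbf{90} (1984), 528--555.

\bibitem{IK}
A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Mathematics, vol.~1721, Springer, 1999.

\bibitem{King}
A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{LO}
J.~M. Landsberg and G.~Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192} (2013), 569--606.

\bibitem{LZ}
C.~Li and X.~Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. \textbf{23} (2019), 347--426.

\bibitem{MS}
E.~Macr\`i and B.~Schmidt, \emph{Lectures on Bridgeland stability}, Moduli of curves, Lect. Notes Unione Mat. Ital., vol.~21, Springer, 2017, pp.~139--211.

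\bibitem{Mar}
C.~Martinez, \emph{Duality, Bridgeland wall-crossing and flips of secant varieties}, Internat. J. Math. \textbf{28} (2017), arXiv:1311.1183.

\bibitem{SV}
A.~Schofield and M.~Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.

\end{thebibliography}

\end{document}
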